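# A short proof of stable logarithmic blowup for the complex Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hou, Nguyen and Wang proved that, throughout the subcritical range and in every dimension, the complex Ginzburg–Landau equation has an open set of solutions that blow up with a logarithmically corrected self-similar profile. We give a short, self-contained proof, for the same data and in the same norms. Stability follows from two linear transport equations on a ball and a top-order energy estimate with a power weight. The blowup law follows from one matrix equation, $B_\tau\approx kI$. We also improve the $L^\infty$ convergence rate when $p>5$.

## 1. The theorem

Let $d\ge1$, $p>1$ and $\beta,\delta,\gamma\in\mathbb R$. We study
$$\psi_t=(1+i\beta)\Delta\psi+(1+i\delta)|\psi|^{p-1}\psi-\gamma\psi,\qquad x\in\mathbb R^d,\tag{1}$$
in the subcritical range $\flat:=p-\delta^2-\beta\delta(p+1)>0$. Put
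$$m=p-1,\qquad \bar U(y)=\Big(m+\frac{m^2|y|^2}{4\flat}\Big)^{-1/m},\qquad \mu_*=\frac{d\beta(1+\delta^2)}{2\flat}.$$

### Previous results

Blowup with this profile was constructed for the heat equation by Bricmont–Kupiainen [1] and Merle–Zaag [9], and for (1) by Zaag [12] and Masmoudi–Zaag [8]. The asymptotics were refined in [4]. These proofs use a spectral decomposition and a topological selection of the data.

Chen, Hou, Nguyen and Wang [3], building on [7], proved stability for an explicit class of data in every dimension, with convergence in weighted Sobolev norms. Theirs is the only proof of that statement known to me. It is also the proof described in the recent thesis [11].

### Statement

Fix an integer $K$ and a number $\epsilon$ with
$$K\ge d+5,\qquad 0<\epsilon\le \frac1{10(K+p)}.$$
The values chosen in [3] satisfy these conditions. Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and define
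$$w_j=|y|^{2j-d+4/m-\epsilon}+\begin{cases}|y|^{2j-d-6+\epsilon},&j\le\frac{d+5}2,\\ 1,&j>\frac{d+5}2,\end{cases}\qquad 
\mathring w_j=\begin{cases}|y|^{2j-1-d},&1\le j\le \frac d2,\\ 1+|y|^{2j-1-d},&\frac d2<j<K,\\ U^2w_K,&j=K,\end{cases}$$
where $U$ is the rescaled amplitude in the theorem. Up to equivalence, the norms of [3] are
$$\|W\|_{\mathfrak E_K}=\sum_{j=0}^K\|w_j^{1/2}\nabla^jW\|_{L^2},\qquad \|\Phi\|_{\mathfrak F_n}=\sum_{j=1}^n\|\mathring w_j^{1/2}\nabla^j\Phi\|_{L^2},$$
$$\|W\|_{\mathcal H}=\sum_{j=0}^K\|\langle y\rangle^{j+\frac2m-\frac{d+\epsilon}2}\nabla^jW\|_{L^2},\qquad \|\Phi\|_{\bar{\mathfrak F}}=\|\Phi\|_{\mathfrak F_{K-1}}+\|\langle y\rangle^{K-\frac d2}\nabla^K\Phi\|_{L^2}.$$

Let $\psi_0=u_0e^{i\theta_0}$, where $u_0$ has a nondegenerate global maximum at $V_0$. Choose $H_0>0$ and an upper triangular matrix $R_0$ with positive diagonal so that $U_0(y)=H_0u_0(R_0y+V_0)$ agrees with $\bar U$ to second order at $0$. Let $\mathcal S(c_*,\nu)$ be the set of data with
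$$U_0>c_*\bar U^{1+m\epsilon/4},\qquad H_0^m<\nu,\qquad u_0(V_0)^{-p}|\Delta u_0(V_0)|<\nu,$$
$$\|U_0-\bar U\|_{\mathfrak E_K}<\nu,\qquad \|\theta_0(R_0\,\cdot+V_0)-\delta\log\bar U\|_{\bar{\mathfrak F}}<\nu .$$
For $c_*=m^{\epsilon/4}/2$ this is the class of [3, Remark 1]. (The absolute value on $\Delta u_0$ is omitted there but used in the proof.) That class contains $(u_0,\theta_0)=(N\bar U,\delta\log\bar U)$ for large $N$.

"Open" refers to the distance of [3, Theorem 2]:
$$\|\tilde u_0-u_0\|_{\mathcal H}+\|(\tilde u_0-u_0)\bar U^{-1-m\epsilon/4}\|_{L^\infty}+\|\tilde\theta_0-\theta_0\|_{\bar{\mathfrak F}}.\tag{2}$$

**Theorem 1.** *For every $c_*>0$ there are $\nu>0$ and an open set $\mathcal O\supset\mathcal S(c_*,\nu)$ with the following property. For data in $\mathcal O$, the solution $\psi=ue^{i\theta}$ of (1) blows up at a finite time $T$. Moreover, there are scalars $H(t),\mu(t)$, a vector $V(t)$, an upper triangular matrix $R(t)$ and a constant $C=C(\psi_0)$ such that (i) and (ii) hold.*

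*(i) With $U=Hu(R\,\cdot+V,t)$,*
$$\|U-\bar U\|_{\mathfrak E_K}+\|\theta(R\,\cdot+V,t)-\mu-\delta\log\bar U\|_{\mathfrak F_K}\le\frac C{1+|\log(T-t)|}.\tag{3}$$
*As $t\to T$,*
$$\frac{H^{m}}{T-t}\to1,\qquad \frac{R}{\sqrt{(T-t)|\log(T-t)|}}\to I,$$
*and both $V(t)$ and $\hat\mu(t):=\mu(t)+\frac\delta m\log(T-t)+\mu_*\log|\log(T-t)|$ converge.*

*(ii)*
$$\Big\||\log(T-t)|^{i\mu_*}(T-t)^{\frac{1+i\delta}m}e^{-i\hat\mu}\,\psi(R\,\cdot+V,t)-\bar U^{1+i\delta}\Big\|_{L^\infty}\le\frac C{1+|\log(T-t)|}.$$

This contains Theorems 1 and 2 of [3]. There, the rate in (ii) is $|\log(T-t)|^{-\min\{1,4/(p-1)\}}$.

### What is new

The main contribution is the proof. We divide $\psi$ by the profile and work with a single complex semilinear equation.

- On a fixed ball, $|\psi|^{1-p}$ and $\theta-\delta\log|\psi|$ satisfy, after rescaling, linear transport equations with small sources. Integrating them replaces the singularly weighted estimates of [3] and the tuning of their weights.
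- The diffusion stays linear. We need no energy estimate for the quasilinear amplitude–phase system.
- The lower bound on $|\psi|$ is a monotonicity in time at each fixed $x$. It needs no maximum principle or barrier.
- The inverse Hessian of $|\psi|^{1-p}$ at its minimum grows linearly in rescaled time. This replaces the trace and eigenvalue analysis of [3, §4.1].

The normalization at the maximum and the far-field weight come from [3, 7]. Matrix-valued modulation appears earlier in [5]. Combining pointwise transport bounds with a top-order $L^2$ bound is an idea from shock formation [2, 10]. The substitution $u^{1-p}$ is classical, and the corrector in Step 4 was suggested by Grenier's splitting of the phase [6]. No result of these papers is used. We use only the Sobolev, Hardy and interpolation inequalities and the standard theory of the linear heat equation.

## 2. Preliminaries

For real $n$ let
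$$\|u\|_n=\|\langle z\rangle^{n-(d+\epsilon)/2}u\|_{L^2(\mathbb R^d)},$$
with real inner product $(\cdot,\cdot)_n$. Put $\|u\|_X=\sum_{j=0}^K\|\nabla^ju\|_j$, and define $X'$ in the same way with $K-1$ in place of $K$. Constants belong to $X$, and $\|u\|_{\mathcal H}\approx\|\langle z\rangle^{2/m}u\|_X$.

With $\Omega_0=\{|z|<2\}$ and $\Omega_l=\{1<|z|<2\}$ for $l\ge1$,
$$\|u\|_X^2\approx\sum_{l\ge0}2^{-l\epsilon}\|u(2^l\cdot)\|^2_{H^K(\Omega_l)}.\tag{4}$$
Sobolev's inequality therefore gives
$$|\nabla^ju|\lesssim\|u\|_X\langle z\rangle^{\epsilon/2-j}\qquad(j<K-d/2).\tag{5}$$
This includes all $j\le5$. For $j\le K/2$ it holds with $X'$ in place of $X$.

Hardy's inequality, applied on rays after cutting off the unit ball, gives
$$\|u\|_n\lesssim\|\nabla u\|_{n+1}+\|u\|_{L^2(\Omega_0)}.\tag{6}$$
It is valid if $n<\epsilon/2$, and also if $n>\epsilon/2$ and $\|u\|_{\epsilon/2}<\infty$.

**Products.** Let $n\le K+1$ and $j=j_1+\dots+j_n\le K$, with $j_1$ the largest index. Applying (5) to all factors but the first gives
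$$\big\|\langle z\rangle^{1/2}|\nabla^{j_1}u_1|\cdots|\nabla^{j_n}u_n|\big\|_{j-1}\lesssim\|\nabla^{j_1}u_1\|_{j_1}\prod_{l\ge2}\|u_l\|_{X'}.\tag{7}$$

Call $F\in X$ *admissible* if $\inf\langle z\rangle^{\epsilon/2}|F|>0$. Then $|F|+|F|^{-1}\lesssim\langle z\rangle^{\epsilon/2}$. Hence any smooth function of $F\ne0$ that is homogeneous of degree in $[-K,p]$ is $O(\langle z\rangle^{1/2})$. By the chain rule and (7), the map $F\mapsto\langle z\rangle^{-1}|F|^mF$ is Lipschitz in $X$ on bounded sets of uniformly admissible functions.

Put $\alpha=(1+i\delta)/m$, $f=F-1$ and
$$\mathcal N(F)=\alpha(|F|^m-1)F-(1+i\delta)\operatorname{Re}f.$$
This function vanishes to second order at $F=1$. Its $n$-th derivative, for $n\le K$, is therefore $O(\langle z\rangle^{1/2}|f|^{\max(2-n,0)})$. So (7) also gives, for uniformly admissible $F$,
$$\|\langle z\rangle^{-1}\mathcal N(F)\|_X\lesssim\|f\|_X^2\qquad\text{if }\|f\|_X\le1.\tag{8}$$

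**Local existence.** Let $\psi_0\in\mathcal H$ satisfy $|\psi_0|\ge c\langle x\rangle^{-2/m-\epsilon/2}$. The semigroup $e^{t(1+i\beta)\Delta}$ has a Gaussian kernel and is strongly continuous on $\mathcal H$. Consider the Duhamel map on a large ball of $C([0,t_0];\mathcal H)$, restricted to functions obeying the lower bound with $c/2$.

By the Lipschitz estimate above and (5), each image $\tilde\psi$ satisfies
$$|\partial_t(e^{\gamma t}\tilde\psi)|\lesssim\langle x\rangle^{-2/m-1+\epsilon/2}.$$
For small $t_0$ the map therefore preserves the lower bound and is a contraction. The best constant in the lower bound is continuous in $t$. The solution continues as long as this constant stays away from $0$ and $\|\psi\|_{\mathcal H}$ stays bounded.

Since $\mathcal H\subset L^\infty$, this is the usual bounded solution. It lies in $C_tC^5_x\cap C^1_tC^3_x$, and linear parabolic theory gives $\nabla\psi\in L^2_t\mathcal H$. This regularity justifies the computations below.

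## 3. The normalized equation

Let $V$ be a nondegenerate local maximum of $|\psi|$. Write
$$\psi(x,t)=e^{i\omega}\big(mh\langle z\rangle^2\big)^{-\alpha}F(z),\qquad z=A^{-1}(x-V).\tag{9}$$
Here $mh=|\psi(V)|^{-m}$, and $A$ is the upper triangular matrix with positive diagonal for which
$$B:=AA^T/h\quad\text{is the inverse of}\quad\tfrac1{2m}\nabla_x^2|\psi|^{-m}(V).$$
With the appropriate choice of $\omega\in\mathbb R$,
$$F(0)=1,\qquad\nabla|F|(0)=0,\qquad\nabla^2|F|(0)=0.\tag{10}$$
By the implicit function theorem, $V,h,A,\omega$ are $C^1$ in $t$ while the maximum remains nondegenerate.

Define $\tau$ by $dt=h\,d\tau$ and $\tau(0)=0$. From now on $\nabla=\nabla_z$, and
$$a=\langle z\rangle^{-2},\qquad Q=hA^{-1}A^{-T},\qquad q=\operatorname{tr}Q=\operatorname{tr}B^{-1},$$
$$\nabla_Q=\sqrt h\,\nabla_x,\qquad\Delta_Q=h\Delta_x=\operatorname{tr}(Q\nabla^2).$$
Note that $|\nabla_Qu|\le\sqrt q\,|\nabla u|$. The time derivative at fixed $x$ is
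$$D:=h\,\partial_t|_x=\partial_\tau+(\tfrac12z+Pz+\xi)\cdot\nabla,\qquad P=-A^{-1}A_\tau-\tfrac12I,\quad\xi=-A^{-1}V_\tau .$$
The matrix $P$ is upper triangular. We have
$$\nabla^jD=(D+\tfrac j2+P_j)\nabla^j,\tag{11}$$
where $P_j$ is a real linear map on $j$-tensors, independent of $z$, with $|P_j|\lesssim|P|$.

Put $\kappa=(1+i\beta)\alpha$ and $f=F-1$. Substituting (9) into (1) gives
$$DF=(1+i\beta)\Delta_Qf-4\kappa a\,Qz\cdot\nabla f+\alpha a(|F|^m-1)F+SF,\tag{12}$$
where
$$S=S_0+2\alpha a\,z\cdot(Pz+\xi)-2\kappa aq+4\kappa(\alpha+1)a^2\,z\cdot Qz,\qquad S_0=\alpha(1+h_t)-i\omega_\tau-\gamma h.$$
Here $h_t=h_\tau/h$. The number $\flat$ enters through
$$\operatorname{Re}\kappa=\frac{1-\beta\delta}m,\qquad \operatorname{Re}\big(\kappa(\alpha+1)\big)=\frac{\flat}{m^2}.$$
Finally, set
$$k=4\flat/m,\qquad E=\|f\|_X,\qquad\mathcal D=\|\nabla_Qf\|_X.$$

## 4. Stability

**Proposition 2.** *For each $c>0$ there is $\eta_0>0$ with the following property. Suppose that $|F|\ge c\langle z\rangle^{-\epsilon/2}$ and $h+q+E\le\eta_0$ at $\tau=0$. Then the solution and the decomposition (9) exist for all $\tau\ge0$, and*
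$$|F|\gtrsim\langle z\rangle^{-\epsilon/2},\qquad h\le\eta_0e^{-\tau/2},\qquad q+E+\Big(\int_\tau^{\tau+1}\mathcal D^2\Big)^{1/2}\lesssim\zeta(\tau):=\frac1{\eta_0^{-1}+\tau}.$$

*Proof.* Let $2c_0=e^{-2/m}\min(c,\frac12)$. We work on the maximal interval on which (9) exists and
$$h+q+E<\eta,\qquad \inf\langle z\rangle^{\epsilon/2}|F|>c_0.\tag{13}$$
Constants may depend on $c_0$ and the fixed parameters, but not on $\eta$, $\eta_0$ or the solution. We first take $\eta$ small and then take $\eta_0\ll\eta$.

### Step 1. The parameters

Near $z=0$ put $w=\log F$. By (12) and (5),
$$w_\tau+(\tfrac12z+Pz)\cdot\nabla w-\alpha a(|F|^m-1)=S-\xi\cdot\nabla w+O_{C^2}(qE).$$
By (10), the left side vanishes at $0$, and so do the first two derivatives of its real part.

Since $\nabla^2\operatorname{Re}w(0)=0$, the linear terms of the real part give $\xi=O(qE)$. The constant term and the quadratic terms of the real part then give
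$$S_0=2\kappa q+O(qE),\qquad P+P^T=-2(1-\beta\delta)qI-kQ+O(qE).$$
Since $P$ is triangular, it follows that
$$|P|+|\xi|\lesssim q,\qquad|\nabla^jS|\lesssim q\langle z\rangle^{-j}\quad(j\le K).\tag{14}$$
Taking $\operatorname{Re}S_0$ and $\operatorname{Im}S_0-\delta\operatorname{Re}S_0$, we find
$$1+h_t=2(1-\beta\delta)q+O(qE+h),\qquad\omega_\tau=-\frac{2\beta(1+\delta^2)}m\,q+O(qE+h).\tag{15}$$

By the definitions, $B_\tau=-h^{-1}A\big[(1+h_t)I+P+P^T\big]A^T$ and $AQA^T=hI$. The terms containing $1-\beta\delta$ cancel. Hence, as quadratic forms,
$$-C(qE+h)B\le B_\tau-kI\le C(qE+h)B.\tag{16}$$

By (15), $h_\tau/h\le-\frac12$, so $h\le\eta_0e^{-\tau/2}$. By (16),
$$q_\tau=-\operatorname{tr}(B^{-1}B_\tau B^{-1})\le-\tfrac kdq^2+C(qE+h)q.$$
Thus $(1/q)_\tau\ge\frac k{2d}-Ch/q$. Since $\int h\,d\tau\le2\eta_0$, we conclude that
$$q\lesssim\zeta.\tag{17}$$

### Step 2. The lower bound

By (12), (5), (13) and (14), $D\log|F|\ge-a/m-Cq$. For $|z|\ge1$ we have $D\log\langle z\rangle\ge\frac14-Cq$. Also $Da=-2aD\log\langle z\rangle$. Therefore
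$$J:=\log\big(\langle z\rangle^{\epsilon/2}|F|\big)-\frac{2a}m\qquad\text{satisfies}\qquad DJ\ge\frac\epsilon8-Cq>0\quad\text{for }|z|\ge1.$$
So at fixed $x$, the function $J$ increases whenever $|z|\ge1$. We have $J\ge\log(2c_0)$ at $\tau=0$. The same bound holds whenever $|z|\le1$, because $|F|\ge\frac12$ there. Hence
$$\langle z\rangle^{\epsilon/2}|F|\ge2c_0.\tag{18}$$

### Step 3. Decay on a ball

Fix $L\ge1$, and take $\eta$ so small that $|f|\le\frac12$ for $|z|\le L$. Constants in this step may depend on $L$. Let $D_0=\partial_\tau+\frac12z\cdot\nabla$. On this ball, (12), (5) and (14) give
$$D_0\log F=\alpha a(|F|^m-1)+O_{C^3}(q).$$
In the unknowns $v=\langle z\rangle^2|F|^{-m}$ and $\varphi=\arg F-\delta\log|F|$, this equation is linear:
$$D_0v=v-1+O_{C^3}(q),\qquad D_0\varphi=O_{C^3}(q).$$
Differentiating,
$$(D_0+\tfrac12)\nabla^3v=O(q),\qquad(D_0+\tfrac12)\nabla\varphi=O(q).$$
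The backward characteristics $s\mapsto e^{-(\tau-s)/2}z$ stay in the ball, so
$$|\nabla^3v|+|\nabla\varphi|\lesssim\eta_0e^{-\tau/2}+\int_0^\tau e^{-(\tau-s)/2}q(s)\,ds\lesssim\zeta(\tau).$$
The last inequality uses (17) and $\zeta(s)\le(1+\tau-s)\zeta(\tau)$.

By (10), the second-order Taylor polynomial of $v$ at $0$ is $\langle z\rangle^2$, and $\varphi(0)=0$. Thus $|v-\langle z\rangle^2|+|\varphi|\lesssim\zeta$, which gives
$$\sup_{|z|\le L}|f|\le C_L\,\zeta.\tag{19}$$

### Step 4. The top derivatives

Put $\Lambda=\sum_{j<K}\|\nabla^jf\|_{j-1}$. This quantity has one derivative and one power of $\langle z\rangle$ less than $E$. The region $|z|>L$ contributes $O(E/L)$ to it, and on $|z|\le L$ we can interpolate. So for each $\sigma>0$ there is $L=L(\sigma)$ with
$$\Lambda\le\sigma E+C_\sigma\sup_{|z|\le L}|f|.\tag{20}$$

Let $g=\nabla^Kf$. Hardy's inequality (6) gives $E\lesssim\|g\|_K+\Lambda$. Differentiating (12), we obtain
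$$(D+\tfrac K2)g=(1+i\beta)\Delta_Qg+(1+i\delta)a\operatorname{Re}g+r,\qquad\|r\|_K\lesssim q+E^2+\sqrt q\,\mathcal D+\Lambda.\tag{21}$$
The four terms in the bound come, in order, from:

- $SF$ and $P_Kg$, by (14);
- $a\mathcal N(F)$, by (8);
- $aQz\cdot\nabla f=a(\sqrt hA^{-T}z)\cdot\nabla_Qf$;
- the commutator $[\nabla^K,a]\operatorname{Re}f$.

For $s=n-\frac{d+\epsilon}2$ we have $\frac14\operatorname{div}(z\langle z\rangle^{2s})=(\frac n2-\frac\epsilon4-\frac s2a)\langle z\rangle^{2s}$. Integration by parts and (14) therefore give, for any $u$,
$$\frac12\frac d{d\tau}\|u\|_n^2+\Big(\frac\epsilon4+O(q)\Big)\|u\|_n^2+\frac s2\|u\|_{n-1}^2=\big((D+\tfrac n2)u,u\big)_n.\tag{22}$$
For $n=K$ we have $s>5$. If $s\ge2\sqrt{1+\delta^2}$, the last term on the left absorbs the potential term in (21) directly.

To cover every $\delta$ without increasing $K$, we subtract a corrector. Let $b$ be the real solution of
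$$(D+\tfrac K2)b=\Delta_Qb+\delta a\operatorname{Re}g,\qquad b|_{\tau=0}=0.$$
In the variables $(x,t)$ this is a linear heat equation. Its source is continuous in the norm $\|\cdot\|_{K+1}$, so $b\in C_tH^1\cap L^2_tH^2$ with that weight. Put $G=g-ib$. Then $\operatorname{Re}G=\operatorname{Re}g$, and
$$(D+\tfrac K2)G=(1+i\beta)\Delta_QG+a\operatorname{Re}G-\beta\Delta_Qb+r,$$
$$(D+\tfrac{K+1}2)\nabla_Qb=\nabla_Q(\Delta_Qb+\delta a\operatorname{Re}G)+\tfrac12(1+h_t)\nabla_Qb .$$

Apply (22) to $G$, $\nabla_Qb$ and $b$, and integrate by parts once. A derivative $\nabla_Q$ falling on a weight gives a factor $O(\sqrt q)$, and $1+h_t=O(\eta)$. Writing $\mathcal T=\frac12\frac d{d\tau}+\frac\epsilon8$, we get
$$\begin{aligned}
\mathcal T\|G\|_K^2+\tfrac12\|\nabla_QG\|_K^2+\tfrac32\|G\|_{K-1}^2&\le-\beta(\Delta_Qb,\operatorname{Re}G)_K+\|r\|_K\|G\|_K,\\
\mathcal T\|\nabla_Qb\|_{K+1}^2+\tfrac45\|\Delta_Qb\|_{K+1}^2&\le-\delta(\Delta_Qb,\operatorname{Re}G)_K+C\sqrt q\,\|G\|_K\|\nabla_Qb\|_{K+1},\\
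\mathcal T\|b\|_K^2&\le\tfrac14\delta^2\|G\|_{K-1}^2 .
\end{aligned}$$

The condition $\flat>0$ implies $\beta\delta<1$. Since $\inf_{c_1>0}|\beta+c_1\delta|/\sqrt{c_1}=2\sqrt{\max(\beta\delta,0)}$, we can fix $c_1>0$ with $|\beta+c_1\delta|\le2\sqrt{c_1}$. Then
$$|(\beta+c_1\delta)(\Delta_Qb,\operatorname{Re}G)_K|\le\tfrac45c_1\|\Delta_Qb\|_{K+1}^2+\tfrac54\|G\|_{K-1}^2 .$$
Define
$$\mathcal I=\|G\|_K^2+c_1\|\nabla_Qb\|_{K+1}^2+(1+\delta^2)^{-1}\|b\|_K^2 .$$
Adding the three inequalities with these coefficients gives
$$\mathcal I_\tau+\tfrac\epsilon8\mathcal I+\|\nabla_QG\|_K^2\le C\|r\|_K^2\le C(q^2+\Lambda^2)+C\eta(E^2+\mathcal D^2).$$
Since $g=G+ib$, we also have
$$E^2\lesssim\mathcal I+\Lambda^2,\qquad\mathcal D^2\lesssim\|\nabla_QG\|_K^2+\mathcal I+E^2.$$

Now fix $\sigma$ small in (20). This fixes $L$, and we then take $\eta$ small enough for Step 3. Using (17) and (19), we obtain for some $\lambda>0$
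$$\mathcal I_\tau+\lambda(\mathcal I+\mathcal D^2)\le C\zeta^2,\qquad E^2\lesssim\mathcal I+\zeta^2.$$
As $\mathcal I(0)\le\eta_0^2$, integration gives the stated bounds on $E$ and $\mathcal D$.

### Conclusion

We have proved (18) and $h+q+E\le C\eta_0$. For small $\eta_0$, these strictly improve (13).

Suppose the maximal interval had a finite endpoint in $\tau$. By (14) and (15), the quantities $\log h$, $A^{\pm1}$, $V$ and $\omega$ would converge there. So $\psi$ would remain bounded in $\mathcal H$ with a uniform lower bound, and its maximum would remain nondegenerate. The solution, (9) and (13) would then continue past the endpoint, a contradiction. ∎

## 5. Proof of Theorem 1

Set
$$y=\sqrt k\,z,\qquad R=A/\sqrt k,\qquad H=h^{1/m},\qquad\mu=\omega-\tfrac\delta m\log h.$$
Write $F=\varrho e^{i\Phi}$ with $\varrho>0$ and $\Phi(0)=0$. Then $\bar U(y)=(m\langle z\rangle^2)^{-1/m}$, and (9) becomes
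$$H\psi(Ry+V,t)=e^{i\mu}\,\bar U^{1+i\delta}F.\tag{23}$$
Thus the two functions in (3) are $\bar U(\varrho-1)$ and $\Phi$.

For $W$ whose derivatives of order at most two vanish at $0$,
$$\|W\|_{\mathfrak E_K}\approx\|W\|_{\mathcal H}\approx\|W/\bar U\|_X.\tag{24}$$
Indeed, the weights of $\mathfrak E_K$ and $\mathcal H$ are comparable except when $|y|\le1$ and $j\le\frac{d+5}2$. In that case $w_j\ge1$, and (5) gives $|\nabla^jW|\lesssim\|W\|_{\mathcal H}|y|^{\max(3-j,0)}$. This bound is square integrable against $w_j$.

### 5.1. The initial data

For data in $\mathcal S(c_*,\nu)$, we have $h=H_0^m$ and $2q=u_0(V_0)^{-p}|\Delta u_0(V_0)|$. Apply (6) successively to $\nabla^{K-1}\Phi,\dots,\nabla\Phi$. This gives $\|\nabla^j\Phi\|_{j+\epsilon/2}\lesssim\nu$ for $1\le j\le K$. Together with (24), we obtain
$$h+q+\|\varrho-1\|_X+\sup_l\|\nabla[\Phi(2^l\cdot)]\|_{H^{K-1}(\Omega_l)}\lesssim\nu,\qquad\varrho\gtrsim c_*\langle z\rangle^{-\epsilon/2}.\tag{25}$$

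These bounds persist, with slightly worse constants, near each such datum. First, $|\varrho-1|\lesssim\nu\min(|z|^3,|z|^{\epsilon/2})$, so $V_0$ is the only global maximum of $u_0$. As the distance (2) tends to $0$, the parameters $\tilde V,\tilde h,\tilde A$ of the perturbed datum therefore tend to $V,h,A$.

The affine change of variables $\tilde z\mapsto z$ then tends to the identity, and
$$\chi=\big(\tilde h\langle\tilde z\rangle^2/(h\langle z\rangle^2)\big)^{1/m}\quad\text{satisfies}\quad|\nabla^j(\chi-1)|=o(1)\langle z\rangle^{-j}.$$
Persistence follows from the formulas
$$\tilde\varrho=\chi\big[\varrho+(mh\langle z\rangle^2)^{1/m}(\tilde u_0-u_0)\big],\qquad\tilde\Phi=\Phi+\tilde\theta_0-\theta_0+\delta\log\chi+\text{const}.$$
Let $\mathcal O$ be the union of these open neighbourhoods.

By (25), $\Phi(2^l\cdot)$ is within $C\nu$, in $H^K(\Omega_l)$, of a real constant of size $O(\nu(1+l))$. The space $H^K(\Omega_l)$ is an algebra. In it, $e^{i\Phi(2^l\cdot)}$ therefore has norm $O(1)$ and differs from $1$ by $O(\nu(1+l))$. Write $f=(\varrho-1)e^{i\Phi}+(e^{i\Phi}-1)$ and sum over the shells as in (4). At $\tau=0$ this gives
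$$E\lesssim\nu,\qquad\|\nabla^j\varrho\|_j+\|\varrho\nabla^j\Phi\|_j\lesssim\nu\quad(1\le j\le K).\tag{26}$$
For small $\nu$, Proposition 2 thus applies to every datum in $\mathcal O$. From now on, constants may depend on the datum.

### 5.2. The blowup law and part (ii)

The time $T=\int_0^\infty h\,d\tau\le2\eta_0$ is finite, and $|\psi(V,t)|=(mh)^{-1/m}\to\infty$ as $t\to T$.

We have $qE+h\lesssim(1+\tau)^{-2}$. Gronwall's inequality applied to the trace of (16) gives $\operatorname{tr}B\lesssim1+\tau$. Inserting this into (16), we get, as $\tau\to\infty$,
$$B=k\tau I+O(\log\tau),\qquad q=\frac d{k\tau}+O\Big(\frac{\log\tau}{\tau^2}\Big).$$
By (15), $h_t=(\log h)_\tau=-1+O(1/\tau)$. Integrating in $t$ and in $\tau$ gives
$$\frac h{T-t}=1+O(1/\tau),\qquad|\log(T-t)|=\tau+O(\log\tau).\tag{27}$$
In particular, $H^m/(T-t)\to1$.

Next, $RR^T=hB/k$, so $RR^T/\big((T-t)|\log(T-t)|\big)\to I$. The limit for $R$ follows from continuity of the Cholesky factor. Since $V_\tau=-A\xi$ decays exponentially, $V$ converges.

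By (15), $\omega_\tau=-\mu_*/\tau+O(\tau^{-2}\log\tau)$. So $\omega+\mu_*\log\tau$ converges, and by (27) so does $\hat\mu$.

Finally, by (23), the function in (ii) equals
$$\bar U^{1+i\delta}\Big[\Big(\frac{T-t}h\Big)^{1/m}F-1\Big].$$
By (5), $\bar U|f|\lesssim E\langle z\rangle^{\epsilon/2-2/m}\le E$. Proposition 2 and (27) now give (ii).

### 5.3. The amplitude–phase norms

It remains to pass from $F$ to $\varrho$ and $\Phi$ without losing any weight at infinity. We claim that
$$M_j:=\nabla^j\varrho+i\varrho\nabla^j\Phi\quad\text{satisfies}\quad\|M_j\|_j\lesssim(1+\tau)^{-1}\qquad(1\le j\le K).\tag{28}$$

This implies (3). Indeed, (28), (24) and $|\varrho-1|\le|f|$ bound the amplitude. For the phase, $\mathring w_j\lesssim\varrho^2\langle z\rangle^{2j-d-\epsilon}$ by (18), except when $j\le d/2$ and $|y|\le1$. In that case $\mathring w_j$ is integrable and $|\nabla^j\Phi|\lesssim E$ by (5).

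We prove (28) by induction on $j$. Put $N_j=e^{-i\Phi}\nabla^jF$ and $\Gamma=M_j-N_j$. Since $\|N_j\|_j\le E$, it suffices to estimate $\Gamma$.

The derivatives of order $j$ cancel in $\Gamma$. By the chain rule, $\Gamma$ is a sum of products of $n\ge2$ derivatives of $F$, each of order between $1$ and $j-1$, with total order $j$. The coefficients are homogeneous of degree $1-n$ in $F$. In particular, $\|\Gamma\|_{j-1}\lesssim E$ by (7).

Let a prime denote real linearization with respect to $F$. By (11), each of $M=M_j$ and $M=N_j$ satisfies $(D+\frac j2+P_j)M=M'[DF]$. Write (12) as $DF=Z+SF$. Then
$$(D+\tfrac j2+P_j)\Gamma=\Gamma'[Z]+\Gamma'[SF].$$

By (8), $\|\langle z\rangle Z\|_{X'}\lesssim E+\mathcal D$. At most $K-1$ derivatives fall on $Z$, and its extra power of decay compensates for the power lost in (7). Hence
$$\|\Gamma'[Z]\|_j\lesssim E+\mathcal D.$$

The variation $SF$ changes $\varrho$ by $\varrho\operatorname{Re}S$ and $\Phi$ by $\operatorname{Im}S$. Thus
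$$M_j'[SF]=(\operatorname{Re}S)M_j+[\nabla^j,\operatorname{Re}S]\varrho+i\varrho\nabla^j\operatorname{Im}S,$$
$$N_j'[SF]=(\operatorname{Re}S)N_j+e^{-i\Phi}[\nabla^j,S]F.$$
The norms $\|\nabla^l\varrho\|_l$ with $l<j$ are bounded: directly for $l=0$, and by the induction hypothesis otherwise. So (14) gives
$$(D+\tfrac j2+P_j-\operatorname{Re}S)\Gamma=r_j,\qquad\|r_j\|_j\lesssim q+E+\mathcal D.$$

At fixed $x$ this is a linear ordinary differential equation with bounded coefficients. The norm $\|\Gamma\|_j$ is finite at $\tau=0$ by (26), so it stays finite. By (22) and $\|\Gamma\|_{j-1}\lesssim E$,
$$\frac d{d\tau}\|\Gamma\|_j^2+\frac\epsilon8\|\Gamma\|_j^2\le C(q^2+E^2+\mathcal D^2).$$
Proposition 2 now gives $\|\Gamma\|_j\lesssim(1+\tau)^{-1}$. This proves (28), and with it Theorem 1. ∎
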